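\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The generic Prym--Torelli problem for simply branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a general primitive simply branched cover of degree $d\ge 3$, with $b>0$ branch points and with $Y$ of positive genus. We prove that the polarized Prym variety determines $f$, except when $Y$ is elliptic and $b\le 6$. In the exceptional cases the Prym map is dominant and is not generically injective.
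\end{abstract}

\maketitle

\section{Introduction}

The \defi{Prym variety} $P(f)$ of a cover of curves $f\colon X\to Y$ is the identity component of the kernel of $\Nm\colon J(X)\to J(Y)$, with the polarization induced from $J(X)$. The analogue of the Torelli theorem for covers leads to the following classical question.

\begin{prob}[Generic Prym--Torelli]\label{prob}
For which Hurwitz spaces is a general cover determined by its polarized Prym variety?
\end{prob}

\noindent The answer is known for double covers. We give the complete answer for primitive simply branched covers of every degree $d\ge 3$, over a base of \emph{any} positive genus and with \emph{any} positive number of branch points.

\subsection*{Statement of results}
We work over $\cc$ and fix $d\ge 3$. Unless stated otherwise, a \defi{cover} is a map $f\colon X\to Y$ of degree $d$ between smooth connected projective curves, where $Y$ has genus $h\ge 1$. Isomorphisms of covers are allowed to act on both $X$ and $Y$. A cover is \defi{simple} if each fiber has at least $d-1$ points, and \defi{primitive} if $\pi_1(X)\to\pi_1(Y)$ is surjective.

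For even $b\ge 2$, let $\sH_{h,b}$ be the moduli space of primitive simple covers with $b$ branch points. It has dimension $3h-3+b$ and is irreducible \cite{gk}. The Prym varieties of these covers have dimension $p=(d-1)(h-1)+b/2$ and polarization type $D=(1,\dots,1,d,\dots,d)$, where $d$ occurs $h$ times. Writing $\sA_p^D$ for the moduli space of such abelian varieties, we have the \defi{Prym map}
\[P\colon \sH_{h,b}\to\sA_p^D.\]

\begin{thm}\label{thm:main}
Let $d\ge 3$ and $h\ge 1$, and let $b\ge 2$ be even.
\begin{enumerate}
\item If $h\ge 2$ or $b\ge 8$, then the Prym map is generically injective. Moreover, a general $f\in\sH_{h,b}$ is the only cover of degree $d$ between curves of the same genera whose polarized Prym variety is $P(f)$.
\item If $h=1$ and $b\le 6$, then the Prym map is dominant and is not generically injective.
\end{enumerate}
\end{thm}

\begin{rem}
For $h=1$ and $b=2,4,6$, the source has dimension $2,4,6$ and the target has dimension $1,3,6$. So the substance of (2) is the case $b=6$: for every $d\ge3$, a general abelian threefold of type $(1,1,d)$ is the Prym variety of a finite number, greater than one, of degree $d$ covers of elliptic curves. For $d=2$ the corresponding map is birational \cite{mn}.
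\end{rem}

\subsection*{History of the problem}
For double covers, the Prym map is known to be
\begin{enumerate}
\item generically injective if $b=0$ and $h\ge 7$, by Friedman--Smith \cite{fs} and Kanev \cite{k82}, and of degree $27$ if $b=0$ and $h=6$, by Donagi--Smith \cite{ds};
\item generically injective if $b>0$ and the dimensions allow it \cite{nr,mp,mn,no1}, except that it has degree $3$ for $(h,b)=(3,4)$ \cite{nr,bcv};
\item injective if $b\ge 6$ \cite{ik,no2}.
\end{enumerate}
In higher degree, most work concerns Galois covers, where the Prym variety carries a group action. See \cite{lo1,bs} for cyclic covers.

A primitive simple cover of degree $d\ge3$ has no deck transformations, and less is known. Lange and Ortega \cite{lo2} showed that the Prym map for non-cyclic \'etale triple covers of genus $2$ curves has degree $10$. Kanev \cite{k04,k05} studied the case $h=1$, $b\le 6$, and proved dominance for $b=6$ and $d\le 4$. Favale and Torelli \cite{ft} studied the differential of the Prym map for $h=1$. We have not found generic injectivity on $\sH_{h,b}$ in the literature for any $d\ge 3$.

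\subsection*{Strategy}
We specialize to a cover $f'$ with $b-2$ branch points, with two points $x,x'$ of one fiber glued together. When $b=2$ the cover $f'$ is \'etale. Coskun, Larson and Vogt \cite{clv} reach the primitive Hurwitz space by gluing cyclic \'etale covers in this way; we need $f'$ to have monodromy group $S_d$.

The limit of the Prym varieties remembers $A=P(f')$ and the point $a=[x-x']\in A$. For double covers, Marcucci--Pirola \cite{mp} and Marcucci--Naranjo \cite{mn} use this limit to compute the degree of the Prym map, after recovering $Y$ from the quadrics through a semicanonical model. We do not recover $Y$ first, so we must consider all degenerations of $Y$.

By induction on $b$, the Prym map is generically finite at $f'$ (Proposition \ref{prop:finite}). Thus, when $A$ is held fixed, the point $a$ traces out a curve in $A$. The triples of points on this curve with sum zero recover the fibers of $f'$ (Proposition \ref{prop:recover}). No other admissible cover has the same limit (Proposition \ref{prop:unique}): an irreducible nodal base is excluded by a divisibility property of the vanishing cycle, and the other reducible bases are excluded because the curve generates $A$. It then remains to show that the Prym map is injective near this one boundary point.

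\section{Preliminaries}

\subsection{Basic facts}\label{sec:basic}
The lattice of $P(f)$ is
\[\Lambda=\ker\bigl(f_*\colon H_1(X,\zz)\to H_1(Y,\zz)\bigr),\]
the orthogonal complement of $f^*H_1(Y,\zz)$. Hence $J(X)$ is isogenous to $J(Y)\times P(f)$, and the intersection form on $\Lambda$ has Pfaffian $d^h/|\coker f_*|$. We call $f$ \defi{homologically primitive} if $\coker f_*=0$. In that case $\ker\Nm$ is connected. For given $d$ and $h$, this property can be read off from $P(f)$.

A cover with monodromy group $S_d$ has no intermediate covers and is not abelian, so it is primitive and homologically primitive. Conversely, the local monodromies of a cover in $\sH_{h,b}$ normally generate a transitive group. This group is generated by transpositions, so it is $S_d$.

It will be convenient to count moduli using fields of definition. Let $\xi$ be a stable pointed curve, a cover, or a polarized abelian variety, possibly with marked points. Let $K(\xi)\subset\cc$ be the algebraic closure of its field of moduli, and let $\td(\xi)$ be the transcendence degree of $K(\xi)$ over $\qq$. A point $\xi$ of an irreducible moduli space is \defi{generic} if $\td(\xi)$ is the dimension of that space. For generic $f$, the image of the Prym map has dimension $\td(P(f))$. We use the following standard rigidity facts.
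\begin{itemize}
\item A cover, or an admissible cover, is defined over the field $K$ of its base marked with the branch points.
\item A map from a smooth curve $X$ onto a curve of positive genus is, up to isomorphism, defined over $K(X)=K(J(X))$.
\item If abelian varieties are defined over an algebraically closed field, then so are their abelian subvarieties, their polarizations, the varieties isogenous to them, and the homomorphisms between them.
\end{itemize}

\subsection{The difference curve}\label{sec:diff}
Let $f\colon X\to Y$ be simple and homologically primitive, with $b\ge 0$ branch points. Let $\Gamma(f)$ be the closure in $X\times_Y X$ of the complement of the diagonal. A local computation shows that $\Gamma(f)$ is smooth, and that its first projection to $X$ has degree $d-1$ and $b(d-2)$ simple ramification points. In particular, the Euler characteristic of $\Gamma(f)$ depends only on $d$, $h$ and $b$. Define
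\[v\colon \Gamma(f)\to P(f),\qquad (x,x')\mapsto [x-x'].\]
If $X$ is not hyperelliptic, then $v$ is injective away from the diagonal, so $\Gamma(f)$ is the normalization of its image.

\begin{lem}\label{lem:generate}
If $f$ has monodromy group $S_d$, then $\Gamma(f)$ is irreducible and $v(\Gamma(f))$ lies in no translate of a proper closed subgroup of $P(f)$.
\end{lem}

\begin{proof}
Irreducibility holds because $S_d$ is doubly transitive. The sum of $x-x'$ over the points $x'$ in the fiber of $x$ is $dx-f^*f(x)$. So the group generated by differences of points of $v(\Gamma(f))$ contains the image of the endomorphism $d-f^*\Nm$ of $J(X)$, which is $P(f)$.
\end{proof}

Suppose that $X$ has a hyperelliptic involution $\iota$. Then the divisors $f(x)+f(\iota x)$ form a $g^1_2$ on $Y$. So $\iota$ covers the corresponding involution of $Y$, which must preserve the branch locus. For generic $Y$ and generic branch points this is impossible if $h\ge 3$, if $h=2$ and $b\ge2$, or if $h=1$ and $b\ge4$. In these cases, therefore, a generic $X$ is not hyperelliptic.

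\subsection{Degenerations of rank one}
Let $\Delta$ be a small disc with coordinate $t$. Consider a family of polarized abelian varieties over $\Delta^*$ with lattice $(\Lambda,\la\,,\ra)$ and unipotent monodromy $T$. We call it \defi{elementary} if $(T-1)\Lambda_\qq$ is a line whose primitive lattice vector $\delta$ satisfies $\la\delta,\Lambda\ra=\zz$. This property is unaffected by base change.

In this case the limit mixed Hodge structure \cite{sc} gives an extension
\[0\to\delta^\perp/\zz\delta\to\Lambda/\zz\delta\to\zz\to0\]
which does not depend on the coordinate $t$. The first term is $H_1(A,\zz)$ for a polarized abelian variety $A$, and the extension class is a point $a\in A$, defined up to sign \cite{ca}. We call $(A,a)$ the \defi{limit pair}. The sign is immaterial, since $(A,a)\simeq(A,-a)$.

\begin{lem}\label{lem:period}
Let $S$ be a polydisc. Consider a family of polarized abelian $p$-folds over $S\times\Delta^*$ with monodromy $T\gamma=\gamma\pm\la\gamma,\delta\ra\delta$, where $\la\delta,\Lambda\ra=\zz$. Let $(A_s,a_s)$ be the limit pair over $s\in S$. There is a holomorphic map
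\[\Phi=(Z',z,q)\colon S\times\Delta\to\mathfrak{H}_{p-1}\times\cc^{p-1}\times\cc,\]
where $\mathfrak H_{p-1}$ is the Siegel space, with the following properties.
\begin{enumerate}
\item For $t\ne0$, the value $\Phi(s,t)$ is equivalent to the Hodge structure on $\Lambda$ up to powers of $T$.
\item The value $(Z',z)(s,0)$ consists of a period matrix of $A_s$ and a lift of $a_s$. At $s=0$, we may prescribe any such choice.
\item The function $q/t$ is a unit. Thus the rank of $\Phi$ at the origin is one more than the rank of $s\mapsto(A_s,a_s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\gamma$ with $\la\delta,\gamma\ra=1$. Then $\Lambda$ is the orthogonal sum of $\zz\delta+\zz\gamma$ and a copy of $\delta^\perp/\zz\delta$. A symplectic basis of the latter gives a multivalued period matrix
\[\begin{pmatrix} Z_{11}& {}^tz\\ z& Z'\end{pmatrix},\]
on which $T$ acts by $Z_{11}\mapsto Z_{11}+1$. By the nilpotent orbit theorem \cite{sc}, the functions $Z'$, $z$ and $Z_{11}-\frac{\log t}{2\pi i}$ extend holomorphically across $t=0$, where they give the periods of the limit. Take $q=\exp(2\pi iZ_{11})$. The choices of $\pm\delta$, of $\gamma$ and of the symplectic basis account for all the choices in (2).
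\end{proof}

In our applications, $S$ is a neighborhood of a generic point of a moduli space and $s\mapsto (A_s,a_s)$ is algebraic. By generic smoothness, the rank of $\Phi$ at the origin is then $1+\td(A_0,a_0)$.

\subsection{Limits of covers}\label{sec:limits}
The moduli space of simple covers is compactified by admissible covers $X_0\to Y_0$, where $Y_0$ is stable when marked with its branch points \cite{hm,acv}. Consider a one-parameter smoothing, with nearby fiber $f\colon X\to Y$. The monodromy on $H_1(X)$ is
\[\gamma\mapsto\gamma\pm\sum c_i\la\gamma,\delta_i\ra\delta_i,\]
where the $\delta_i$ are the vanishing cycles and $c_i>0$. So the image of $T-1$ on $H_1(X,\qq)$ is the span $N_X$ of the $\delta_i$. Its dimension is the first Betti number of the dual graph of $X_0$. Define $N_Y$ in the same way. Since $T$ preserves the splitting $H_1(X,\qq)=\Lambda_\qq\oplus f^*H_1(Y,\qq)$, we have
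\begin{equation}\label{eq:N}
(T-1)\Lambda_\qq=N_X\cap\Lambda_\qq,\qquad N_X=(N_X\cap\Lambda_\qq)\oplus f^*N_Y.
\end{equation}
Specialization gives an isomorphism of mixed Hodge structures
\begin{equation}\label{eq:mhs}
\Lambda_\qq/(N_X\cap\Lambda_\qq)\simeq\ker\bigl(H_1(X_0,\qq)\to H_1(Y_0,\qq)\bigr).
\end{equation}
Recall that a cycle in the dual graph of $X_0$ defines a divisor of multidegree zero on the normalization, supported over the nodes. The classes of these divisors are the extension data of $H_1(X_0)$ \cite{ca}. In particular, if the family of Prym varieties is elementary, then its limit pair is defined over $K(Y_0)$.

The following degeneration is the main one. Let $f'\colon X'\to Y$ be a simple cover with $b-2$ branch points, and let $x\ne x'$ lie over a point $y$ which is not a branch point. Choose a coordinate $w$ centered at $y$. Over a disc around $y$, replace the two sheets through $x$ and $x'$ by the double cover $u^2=w^2-t$. For $t\neq0$ this gives a simple cover with $b$ branch points. For $t=0$ it gives the nodal curve $X'/(x\sim x')$.

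Letting $(f',x,x')$ vary in its deformation space $S$, we obtain the \defi{gluing family} of $(f',x,x')$ over $S\times\Delta$. The base of the associated admissible cover is $Y$ with a rational tail at $y$, which carries two branch points with the same monodromy. Every smoothing of this admissible cover is pulled back from the gluing family, since a cover is determined by its marked base and its monodromy. If $f'$ has monodromy group $S_d$, then the smooth members lie in $\sH_{h,b}$.

\begin{lem}\label{lem:glue}
If $f'$ is homologically primitive, then Lemma \ref{lem:period} applies to the Prym varieties of the gluing family, and the limit pair at the origin is $(P(f'),[x-x'])$. Conversely, if the smooth members are homologically primitive and their Prym varieties form an elementary degeneration, then $f'$ is homologically primitive.
\end{lem}

\begin{proof}
The monodromy is the Dehn twist in a nonseparating curve $\delta$. Its class lies in $\Lambda$, because $\delta$ maps into a disc. We have $H_1(X)/\zz\delta=H_1(X',\{x,x'\})$. Choose $\gamma\in H_1(X)$ with $\la\delta,\gamma\ra=1$. If $f'_*$ is surjective, we can change $\gamma$ by a cycle on $X'$ so that $\gamma\in\Lambda$. Then $\Lambda/\zz\delta$ is an extension of $\zz$ by $H_1(P(f'))$, and its class is $\pm[x-x']$.

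Conversely, if the degeneration is elementary, we can choose $\gamma\in\Lambda$. Then $f_*$ kills $\gamma$ and $\delta$, so $f_*$ and $f'_*$ have the same image.
\end{proof}

\subsection{The \'etale case}
For $h\ge2$, our induction starts from the following family of \'etale covers.

\begin{prop}\label{prop:etale}
For each $h\ge 2$, the moduli space of \'etale covers with monodromy group $S_d$ has a component $\sH_{h,0}$ on which the Prym map is generically finite, and whose generic member has non-hyperelliptic source if $(h,d)\ne(2,3)$.
\end{prop}

\begin{proof}
Let $G$ be a connected trivalent graph of genus $h$, and let $\tilde G\to G$ be a covering of degree $d$ with monodromy group $S_d$. These are the dual graphs of an \'etale cover of maximally degenerate stable curves. Its deformation space has one coordinate $t_e$ for each of the $3h-3$ edges of $G$.

Let $V\subset\rr^d$ be the standard representation, with inner product $(\,,)$, viewed as a local system on $G$. The kernel of $H_1(\tilde G,\rr)\to H_1(G,\rr)$ is the space $H_1(G,V)$ of $V$-valued flows $x=(x_e)$. By the Picard--Lefschetz formula and the nilpotent orbit theorem, the period matrix of the Prym variety is
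\[Z=\sum_e\frac{\log t_e}{2\pi i}\,Q_e+(\text{holomorphic}),\]
where $Q_e$ is the quadratic form $(x_e,x_e)$ on $H_1(G,V)$. Thus $2\pi i\,t_e\,\partial Z/\partial t_e$ tends to $Q_e$. For generic finiteness, it suffices to choose $\tilde G\to G$ so that the $Q_e$ are linearly independent.

For $h=2$, let $G$ have two vertices joined by three edges, with parallel transports $1$, $\sigma=(1\,2\,\cdots\,d)$ and $\tau=(1\,2)$. A flow is a triple with
\[x_1+x_2+x_3=0=x_1+\sigma x_2+\tau x_3.\]
Let $r=(1,-1,0,\dots,0)$ and $r'=(\sigma-1)^{-1}r\in V$. Then $x=x_3$ is arbitrary and $x_2=(x,r)r'$. So the $Q_e$ have the same span as
\[(x,x),\qquad (x,r)^2,\qquad (x,r)(x,r').\]
These three forms are independent, because $\dim V\ge2$ and $r$ is not an eigenvector of $\sigma$.

To pass from $h$ to $h+1$, subdivide two distinct edges $e,e'$ into $e_1,e_2$ and $e'_1,e'_2$, and join the new vertices by an edge $m$ with arbitrary transport. Consider a linear relation among the new forms. Restricting it to the old flows, which are those with $x_m=0$, shows that it has the form
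\[c(Q_{e_1}-Q_{e_2})+c'(Q_{e_1'}-Q_{e_2'})+c''Q_m=0.\]
Since $H_0(G,V)=0$, every vector of $V$ occurs as $x_m$ for some new flow $x$. Polarize the relation and evaluate it on $x$ and an old flow $y$. This gives $(cy_e\pm c'y_{e'},x_m)=0$, where the fibers of $V$ are identified along $m$. Hence $c^2Q_e=c'^2Q_{e'}$ on the old flows. So $c=c'=0$, and then $c''=0$.

By \S\ref{sec:diff}, it remains to show that if $h=2$ and a smoothing $X$ is hyperelliptic, then $d=3$. In that case $f$ is the normalized pullback of a degree $d$ map $\pp^1\to\pp^1$ between the hyperelliptic quotients. As $f$ is \'etale, this map is branched only at the six branch points of $Y\to\pp^1$, with local monodromies $\rho_1,\dots,\rho_6$ of order at most $2$.

The three vanishing cycles on $Y$ lie over disjoint arcs joining these points in pairs, and they have trivial monodromy. We may therefore choose the generators so that
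\[\rho_1=\rho_2,\quad\rho_3=\rho_4,\quad\rho_5=\rho_6,\qquad\sigma=\rho_1\rho_3,\quad\tau=\rho_1\rho_5.\]
By Riemann--Hurwitz, $\rho_1,\rho_3,\rho_5$ contain $d-1$ transpositions in total. A $d$-cycle is not a product of fewer than $d-1$ transpositions, so $\rho_5=1$ and $\rho_1=\tau$. Then $\tau\sigma\tau=\sigma^{-1}$. Evaluating both sides at $1$ gives $3=d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Call $(h,b)$ \defi{good} if $b$ is even and either $h\ge2$ and $b\ge0$, or $h=1$ and $b\ge6$. The hypothesis of Theorem \ref{thm:main}(1) says exactly that $(h,b-2)$ is good. If $(h,b)$ is good, then the source of a generic cover in $\sH_{h,b}$ has genus at least $4$, and it can be hyperelliptic only if $(d,h,b)=(3,2,0)$.

\begin{prop}\label{prop:finite}
If $(h,b)$ is good, then the Prym map on $\sH_{h,b}$ is generically finite. If $h=1$ and $b\le6$, then it is dominant.
\end{prop}

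\begin{proof}
Let $h=1$ and let $f$ be generic. Since $J(X)$ is isogenous to $Y\times P(f)$, the field $K(f)$ is algebraic over $K(Y)K(P(f))$. Hence $\td(P(f))\ge b-1$. This proves dominance for $b=2,4$. It also shows that for $b=4$, the curve $Y$ is not defined over $K(P(f))$.

Next, let $f'\in\sH_{1,4}$ be generic, and let $(x,x')$ be a generic point of $\Gamma(f')$ over $K(f')$. Put $A=P(f')$ and $a=[x-x']$. The smallest subvariety of the surface $A$ which contains $a$ and is defined over $K(A)$ is irreducible and contains $v(\Gamma(f'))$. If it were equal to this curve, then the normalization $\Gamma(f')$ and its quotient $Y$ would be defined over $K(A)$, which is false. So $\td(A,a)=3+2=5$. By Lemmas \ref{lem:period} and \ref{lem:glue}, the Prym map on $\sH_{1,6}$ has generic rank $6$. It is therefore dominant and generically finite.

The remaining cases follow by induction on $b$, starting from this case and from Proposition \ref{prop:etale}. Suppose that the Prym map is generically finite on $\sH_{h,b-2}$. Since $v$ is nonconstant, the map $(f',x,x')\mapsto(P(f'),[x-x'])$ is also generically finite. So $\Phi$ is an immersion at the origin of a generic gluing family.
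\end{proof}

We now recover a cover from its difference curve. The next lemma is needed only because $X$ may be trigonal.

\begin{lem}\label{lem:trigonal}
Let $(h,b)$ be good, and let $f\colon X\to Y$ be generic in $\sH_{h,b}$, with $X$ not hyperelliptic. Then there are only finitely many pairs of distinct, linearly equivalent effective divisors $E,E'$ of degree $3$ on $X$ with $f_*E=f_*E'$.
\end{lem}

\begin{proof}
Suppose that there are infinitely many. A non-hyperelliptic curve of genus at least $4$ has at most two $g^1_3$'s, so infinitely many of the pairs are fibers of a single map $\lambda\colon X\to\pp^1$ of degree $3$. As $3<2d$, the map $\lambda$ does not factor through $f$. Since $f$ has no intermediate covers, $(f,\lambda)$ is birational onto its image. So $f_*\lambda^*(t)$ consists of three distinct points for general $t$.

The nonconstant map $t\mapsto f_*\lambda^*(t)$ is not generically injective. It therefore factors as a map $\psi\colon\pp^1\to\pp^1$ of degree $m\ge2$ followed by a map which is birational onto its image. The image of $(f,\psi\lambda)$ has degree $3$ over $\pp^1$, so $X$ has degree $m$ over this image. Again because $f$ has no intermediate covers, we get $m=d$ and $\psi\lambda=\chi f$ for a map $\chi\colon Y\to\pp^1$ of degree $3$. Thus $f$ is the normalized pullback of $\psi$ along $\chi$.

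Let $n_j$ be the number of branch points of $\psi$ with exactly $j$ preimages under $\chi$. The monodromy group of $\psi$ is not cyclic, so $n_1+n_2+n_3\ge3$. A point of $Y$ over a branch point of $\psi$ is a branch point of $f$ whenever $\chi$ is unramified there, so $b\ge n_2+3n_3$. The map $\chi$ has at most $2h+4-n_1$ branch points, so $\chi f$ has at most $2h+4-n_1+n_3$. Therefore
\[3h-3+b=\td(f)\le 2h+1-n_1+n_3,\qquad\text{that is,}\qquad h+(n_1+b-n_3)\le4.\]
The term in parentheses is at least $n_1+n_2+2n_3\ge3$, so $h=1$. It is also at least $2b/3$, so $b\le4$. This contradicts the assumption that $(h,b)$ is good.
\end{proof}

\begin{prop}\label{prop:recover}
Let $(h,b)$ be good, and let $f_1\colon X_1\to Y_1$ be generic in $\sH_{h,b}$. Let $f_2\colon X_2\to Y_2$ be any simple, homologically primitive cover with the same $d$, $h$ and $b$. Suppose that an isomorphism $\varphi\colon P(f_2)\to P(f_1)$ takes $v(\Gamma')$ onto $v(\Gamma(f_1))$ for some component $\Gamma'$ of $\Gamma(f_2)$. Then there are an isomorphism of covers $\theta\colon X_2\to X_1$ and a sign $\epsilon$ such that
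\[\varphi[e-e']=\epsilon[\theta(e)-\theta(e')]\qquad\text{for all }(e,e')\in\Gamma(f_2).\]
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be a general fiber of $f_2$. We claim that there are a fiber $x_1,\dots,x_d$ of $f_1$ and a sign $\epsilon$ with
\begin{equation}\label{eq:label}
\varphi[e_i-e_j]=\epsilon[x_i-x_j]\qquad\text{for all }i,j.
\end{equation}

First suppose that $X_1$ is not hyperelliptic. Then $\varphi$ induces a nonconstant map $\Gamma'\to\Gamma(f_1)$, so the Euler characteristic of $\Gamma'$ is at most that of $\Gamma(f_1)$, which equals that of $\Gamma(f_2)$. Every component of $\Gamma(f_2)$ dominates $X_2$, and so has negative Euler characteristic. Hence $\Gamma'=\Gamma(f_2)$.

For $i\neq j$, the class $\varphi[e_i-e_j]$ is thus a general point of $v(\Gamma(f_1))$. It is represented by a unique divisor $a_{ij}$ of the form $x-x'$, and $f_1(x)=f_1(x')$. For distinct $i,j,k$, the divisor $a_{ij}+a_{jk}+a_{ki}$ is principal. It has the form $E-E'$, where $E$ and $E'$ are effective of degree $3$ with the same pushforward. By Lemma \ref{lem:trigonal} and the generality of the fiber, it is the zero divisor.

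Consequently, the difference of any two of $a_{21},\dots,a_{d1}$ is again of the form $x-x'$ with $x\neq x'$. So any two of them share either their positive point or their negative point, but not both. If one of them shared its positive point with a second and its negative point with a third, then the second and third would share neither. So they all share the same point, which proves \eqref{eq:label}.

Now suppose that $X_1$ has a hyperelliptic involution $\iota$. Then $(d,h,b)=(3,2,0)$ and $X_1$ has genus $4$. The \'etale triple cover $f_2$ is not cyclic, so again $\Gamma'=\Gamma(f_2)$. A nonzero class $[x-x']$ determines the divisor $x+\iota x'$, which is not in the $g^1_2$. So the only pairs representing this class are $(x,x')$ and $(\iota x',\iota x)$. If one of them lies in $\Gamma(f_1)$, then so does the other, because $\iota$ descends to $Y_1$.

Consider the three divisors attached in this way to $\varphi[e_1-e_2]$, $\varphi[e_2-e_3]$ and $\varphi[e_3-e_1]$. Their sum lies in $|3g^1_2|=|K_{X_1}|$, so it is a sum of three conjugate pairs. None of the three divisors is itself a conjugate pair. They can therefore be written as
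\[x_1+\iota x_2,\qquad x_2+\iota x_3,\qquad x_3+\iota x_1.\]
This proves \eqref{eq:label} with $\epsilon=1$.

In both cases, one sign $\epsilon$ works for all but finitely many fibers. For this sign, $x_i$ is the only point $x\in X_1$ such that each $\epsilon\varphi[e_i-e_j]$ has the form $[x-x']$. Indeed, in the hyperelliptic case the other candidate $\iota x_j$ changes with $j$. Hence $e_i\mapsto x_i$ has constructible graph and defines a morphism $\theta\colon X_2\to X_1$. It takes general fibers bijectively to fibers. The curves $X_1$ and $X_2$ have the same genus, which is at least $2$, so $\theta$ is an isomorphism, and it descends to an isomorphism $Y_2\to Y_1$.
\end{proof}

Assume now that $(h,b-2)$ is good, and put $n=3h-3+b$. Fix a generic $f'\in\sH_{h,b-2}$ and a generic point $(x,x')$ of $\Gamma(f')$ over $K(f')$. Put $A=P(f')$ and $a=[x-x']$. By Proposition \ref{prop:finite},
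\[K(A)=K(f'),\qquad\td(A)=n-2,\qquad\td(A,a)=n-1.\]
Thus $a$ is a generic point of the curve $v(\Gamma(f'))$ over $K(A)$. In particular, the pair $(A,a)$ determines this curve.

\begin{prop}\label{prop:unique}
Consider a family over $\Delta^*$ of simple, homologically primitive covers with invariants $d,h,b$, converging to an admissible cover $X_0\to Y_0$. Suppose that the Prym varieties form an elementary degeneration with limit pair $(A,a)$. Then $X_0\to Y_0$ is the admissible cover associated with $(f',x,x')$.
\end{prop}

\begin{proof}
The curve $Y_0$ is singular, since the monodromy is nontrivial. By \S\ref{sec:limits}, we have $K(A,a)\subset K(Y_0)$, so $\td(Y_0)\ge n-1$. Hence $Y_0$ has exactly one node and is generic in its boundary divisor. Let $f\colon X\to Y$ be a nearby fiber. Let $\delta$ generate $N_X\cap\Lambda$, and choose $\gamma\in\Lambda$ with $\la\delta,\gamma\ra=1$.

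Suppose that $Y_0$ is irreducible, and let $\alpha$ be its vanishing cycle. The vanishing cycles $\delta_1,\dots,\delta_k$ of $X$ are the components of the preimage of $\alpha$. They satisfy
\[f^*\alpha=\sum\delta_i,\qquad f_*\delta_i=m_i\alpha,\qquad\sum m_i=d,\qquad m_i>0.\]
The class $d\delta_i-m_if^*\alpha$ lies in $N_X\cap\Lambda$, so it equals $l_i\delta$ for an integer $l_i$. Pairing with $\gamma$ gives $l_i=d\la\delta_i,\gamma\ra$. Hence $m_if^*\alpha$ is divisible by $d$ in $H_1(X,\zz)$. On the other hand, $\alpha$ is nonseparating and $f_*$ is surjective, so some $\beta\in H_1(X,\zz)$ has $\la f^*\alpha,\beta\ra=\la\alpha,f_*\beta\ra=1$. Therefore $d$ divides $m_i$, and $k=1$. But then $N_X=\qq f^*\alpha$ meets $\Lambda$ trivially, a contradiction.

So $Y_0=Y^1\cup Y^2$, where we mark each $Y^j$ with the node and its branch points. The fields $K(Y^1)$ and $K(Y^2)$ are algebraically independent, and $\td(Y^1)+\td(Y^2)=n-1$. Let $X^j$ be the preimage of $Y^j$, which is smooth but possibly disconnected. Let $A^j$ be the identity component of the kernel of $J(X^j)\to J(Y^j)$.

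Since $N_Y=0$, equation \eqref{eq:N} shows that the dual graph of $X_0$ has exactly one cycle. This cycle defines a divisor on each $X^j$ with trivial norm. After multiplying by a positive integer, we obtain points $a^j\in A^j$, and $(A^j,a^j)$ is defined over $K(Y^j)$. By \eqref{eq:mhs}, there is an isogeny $A\to A^1\times A^2$ taking $a$ to a nonzero multiple of $(a^1,a^2)$. Comparing transcendence degrees, we find
\[\td(A^j,a^j)=\td(Y^j)\quad(j=1,2),\qquad\td(A^1)+\td(A^2)=n-2.\]
So for one index, say $j=2$, we have $\td(A^2,a^2)=\td(A^2)$, and $a^2$ is defined over $K(A^2)\subset K(A)$. The surjection $A\to A^2$ is also defined over $K(A)$. Since $a$ is a generic point of $v(\Gamma(f'))$ over this field, the surjection contracts $v(\Gamma(f'))$. Lemma \ref{lem:generate} now gives $A^2=0$, so $\td(Y^2)=0$. As $Y_0$ is generic in its divisor, $Y^2$ is a rational curve carrying exactly two branch points.

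If the transpositions at these two points were distinct, then each component of $X^2$ would contain a single node, and the dual graph of $X_0$ would be a tree. So they are equal. One component of $X^2$ then meets $X^1$ at two points $e,e'$, and the others meet it once. Since the dual graph has a cycle, $X^1$ is connected. Thus $X_0\to Y_0$ is the admissible cover associated with $(f'',e,e')$, where $f''\colon X^1\to Y^1$ is simple with $b-2$ branch points.

By Lemma \ref{lem:glue}, the cover $f''$ is homologically primitive, and there is an isomorphism $\varphi\colon P(f'')\to A$ with $\varphi[e-e']=a$. We have $K(A)\subset K(f'')$ and $\td(f'')\le n-2$, so $K(f'')=K(A)$. Since $\td(Y_0)=n-1$, the pair $(e,e')$ is a generic point over $K(A)$ of some component $\Gamma'$ of $\Gamma(f'')$. As $\varphi$ is defined over $K(A)$, it takes $v(\Gamma')$ onto $v(\Gamma(f'))$.

Proposition \ref{prop:recover} gives an isomorphism $\theta$ from $f''$ to $f'$ with $[\theta(e)-\theta(e')]=\pm[x-x']$. Hence $\theta\{e,e'\}=\{x,x'\}$, after composing $\theta$ with the hyperelliptic involution if necessary.
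\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that the statement fails. Then for general $f\in\sH_{h,b}$, there is a cover $f_2\not\simeq f$ with the same degree and genera such that $P(f_2)\simeq P(f)$. It is homologically primitive by \S\ref{sec:basic}. It is also simple: covers with fewer than $b$ branch points have fewer than $n$ moduli, whereas the image of the Prym map has dimension $n$ by Proposition \ref{prop:finite}. We can choose $f_2$ algebraically on a finite \'etale cover of a dense open set $U\subset\sH_{h,b}$.

Choose an arc $c_1\colon\Delta\to S\times\Delta$ through the origin of the gluing family of $(f',x,x')$, whose members over $\Delta^*$ lie in $U$. After a base change, the covers $f_2$ form a second family over $\Delta^*$ which converges to an admissible cover, and the two families of polarized Prym varieties are isomorphic. By Proposition \ref{prop:unique}, the second family is given by another arc $c_2$ through the origin of the same gluing family.

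Use the gluing family to identify the lattices along both arcs with $\Lambda$. The isomorphism of Prym varieties becomes a symplectic automorphism $g$ of $\Lambda$. It intertwines the two monodromies, so after changing its sign we may assume that $g\delta=\delta$. It then induces an automorphism of the mixed Hodge structure $\Lambda/\zz\delta$ which is trivial on the quotient $\zz$. Hence it induces an automorphism of $A$ fixing $a$.

This automorphism of $A$ is defined over $K(A)$, so it fixes $v(\Gamma(f'))$ pointwise. By Lemma \ref{lem:generate}, it is the identity. There are no nonzero morphisms of Hodge structures $\zz\to H_1(A)$, so $g$ is the identity on $\Lambda/\zz\delta$. Thus $g\gamma=\gamma+\ell(\gamma)\delta$ for a linear form $\ell$. Since $g$ is symplectic and $\la\delta,\Lambda\ra=\zz$, the form $\ell$ is an integer multiple of $\la\,\cdot\,,\delta\ra$. In other words, $g$ is a power of the monodromy $T$ of the gluing family.

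Lemma \ref{lem:period} now gives $\Phi\circ c_1=\Phi\circ c_2$. But $\Phi$ has rank $1+\td(A,a)=n$ at the origin, so it is injective near the origin. Hence $c_1=c_2$, which contradicts $f_2\not\simeq f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Dominance was proved in Proposition \ref{prop:finite}, and for $b\le4$ the fibers have positive dimension. For $b=6$, we construct two boundary points at which the dual Prym varieties have the same limit.

Let $(C,p_2,q_2)$ be a generic two-pointed curve of genus $2$, with hyperelliptic involution $\iota$, and put $z=[p_2-q_2]$. The class $(1-d)z$ is a generic point of $J(C)$, so it is a difference of two points in exactly two ways:
\begin{equation}\label{eq:two}
(1-d)z=[p_1-q_1]=[\iota q_1-\iota p_1].
\end{equation}
Fix one of them. The points $p_1,q_1,p_2,q_2$ are distinct, because a class $kp_2+lq_2$ of degree $1$ with $kl\neq0$ is generic and hence not effective. So there is a map $C\to\pp^1$ of degree $d$ with divisor
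\[p_1+(d-1)p_2-q_1-(d-1)q_2.\]
Its ramification away from $0$ and $\infty$ has degree $6$. Since $\td(C,p_2,q_2)=5$, it has at least $8$ branch points. So it has six simple branch points besides $0$ and $\infty$.

Gluing $p_i$ to $q_i$ and $0$ to $\infty$ gives an admissible cover $X_0\to Y_0$ of a nodal cubic. It deforms in a family over $S\times\Delta$ with $\dim S=5$, in which the first node of $X_0$ and the node of $Y_0$ have smoothing parameter $t^{d-1}$, and the second node of $X_0$ has smoothing parameter $t$. The monodromy group of a smooth member $f$ is transitive and contains a $(d-1)$-cycle and a transposition. So it is $S_d$, and $f\in\sH_{1,6}$.

The dual of $P(f)$ has lattice $\Lambda^\vee=H_1(X)/f^*H_1(Y)$ and polarization
\[\omega(\gamma,\gamma')=d\la\gamma,\gamma'\ra-\la f_*\gamma,f_*\gamma'\ra,\]
and it determines $P(f)$. Let $\delta_1,\delta_2$ be the vanishing cycles on $X$, and let $\alpha$ be the one on $Y$. Then $f_*\delta_1=\alpha$ and $f^*\alpha=\delta_1+\delta_2$. So $\delta_2=-\delta_1$ in $\Lambda^\vee$, and
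\[\omega(\gamma,\delta_1)=(d-1)\la\gamma,\delta_1\ra-\la\gamma,\delta_2\ra.\]
By the Picard--Lefschetz formula, the monodromy on $\Lambda^\vee$ is $\gamma\mapsto\gamma\pm\omega(\gamma,\delta_1)\delta_1$.

Let $\gamma_i$ be a loop obtained from a path joining $q_i$ to $p_i$ on $C$. Then $\omega(\gamma_2,\delta_1)=\pm1$, so Lemma \ref{lem:period} applies. The group $\Lambda^\vee/\zz\delta_1$ is the quotient of $H_1(X_0)$ by a class congruent to $\gamma_1+(d-1)\gamma_2$ modulo $H_1(C)$. So $H_1(C,\{p_2,q_2\})$ maps isomorphically onto it. The limit pair is therefore $(J(C),z)$, with $d$ times the principal polarization. Since $\td(J(C),z)=5$, the map $\Phi$ is a local isomorphism at the origin.

This limit pair is the same for both choices in \eqref{eq:two}. By Lemma \ref{lem:period}(2), we may arrange that the two maps $\Phi$ take the same value at their origins. Hence arbitrarily small neighborhoods of the two origins yield a common nonempty open set of Prym varieties.

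It remains to see that the two stable curves $X_0$ are not isomorphic, for then neither are their nearby smoothings. An isomorphism would be induced by the identity or by $\iota$. Since $(1-d)z\ne\pm z$, it would preserve $\{p_2,q_2\}$, so it would be induced by the identity. Then $\{p_1,q_1\}=\{\iota p_1,\iota q_1\}$, which is false because $[p_1-q_1]$ is generic. So the Prym map has degree at least $2$.
\end{proof}

\end{document}
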